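\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,latexsym}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}{Assumption}
\numberwithin{equation}{section}

\def\P{\mathbb{P}}
\def\la{\langle}
\def\ra{\rangle}
\newcommand{\dd}{{\rm d}}
\DeclareMathOperator{\osc}{osc}

\begin{document}

\title{\Large\bf Supercritical Superprocesses:\\ A Short Proof of the Seneta-Heyde Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X$ be a supercritical superprocess with an intrinsically ultracontractive spatial motion, and let $\phi_0$ be the principal eigenfunction of its mean semigroup. Ren, Song and Zhang (arXiv:1708.04422) proved, without any $L\log L$ condition, that $\gamma_t\la\phi_0,X_t\ra$ has a finite non-degenerate almost sure limit for a suitable deterministic function $\gamma_t$. We give a short proof of their theorem. We define $\gamma_t$ by one scalar equation and show by induction that $\exp\{-\gamma_t\la\phi_0,X_t\ra\}$ is a martingale up to a deterministic error tending to zero. Backward iterates, compactness of the cumulant semigroup and a preliminary study of extinction are not needed. The $L\log L$ criterion follows from the same estimate.
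\end{abstract}

\section{Introduction}

Consider a Galton-Watson process $\{Z_j, j\ge0\}$ whose offspring mean lies in $(1,\infty)$. By the Kesten-Stigum theorem (see \cite{AN}), $Z_j$ grows like its expectation on survival exactly when the offspring law has a finite $L\log L$ moment. Seneta \cite{Seneta} found a normalization that works in all cases: choose $c_j$ so that $Ee^{-c_jZ_j}$ does not depend on $j$. Heyde \cite{Heyde} observed that $e^{-c_jZ_j}$ is then a martingale, so that $c_jZ_j$ converges almost surely.

Analogous theorems are due to Grey \cite{Grey} for continuous state branching processes, Hoppe \cite{Hoppe} for finitely many types, Hering \cite{Hering} for branching diffusions, and Ren, Song and Zhang \cite{RSZ} for superprocesses. With more than one type, Seneta's choice does not in general produce a martingale. The route taken in \cite{Hoppe,Hering,RSZ} restores the martingale by constructing backward iterates, that is, an infinite backward orbit of the non-linear semigroup of the process. In this paper we keep Seneta's choice and show that it produces an approximate martingale, which is enough. This gives a much shorter proof of the main theorem of \cite{RSZ}.

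\subsection{Superprocesses and assumptions}

The setting is that of \cite{RSZ}. Let $E$ be a locally compact separable metric space carrying a $\sigma$-finite Borel measure $m$ of full support. Write $\mathcal M_F(E)$ for the finite measures on $E$ with the weak topology, $\la f,\mu\ra=\int f\,\dd\mu$ and $\la f,g\ra_m=\int fg\,\dd m$. All functions on $E$ are Borel.

The spatial motion $\{\xi_t,\Pi_x\}$ is a possibly killed Hunt process on $E$. Its semigroup $P_t$ has densities $p(t,x,y)$ with respect to $m$ that are strictly positive and continuous in $(x,y)$. The branching mechanism is $-\alpha(x)z+r(x,z)$, where
$$
r(x,z)=\beta(x)z^2+\int_0^\infty(e^{-zy}-1+zy)\,n(x,\dd y),\qquad z\ge0,
$$
and the functions $\alpha$, $\beta\ge0$ and $\int_0^\infty(y\wedge y^2)\,n(\cdot,\dd y)$ are bounded. The superprocess $\{X_t,\mathcal G_t,\P_\mu\}$ is a Hunt process in $\mathcal M_F(E)$, absorbed at the zero measure. For bounded $f\ge0$ it satisfies
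$$
\P_\mu e^{-\la f,X_t\ra}=e^{-\la V_tf,\mu\ra},\qquad \P_\mu\la f,X_t\ra=\la T_tf,\mu\ra .
$$
Here $T_tf(x)=\Pi_x[e^{\int_0^t\alpha(\xi_s)\dd s}f(\xi_t)]$ is the mean semigroup, and $V_t$ is an order-preserving semigroup with
\begin{equation}\label{mild}
V_tf=T_tf-\int_0^tT_s\big[r(\cdot,V_{t-s}f)\big]\dd s .
\end{equation}
For these standard facts see \cite[Theorems 2.23 and 5.12, Proposition 2.27]{Li}. In particular $0\le V_tf\le T_tf$.

\begin{assumption}\label{A1}
For each $t>0$, $\int_Ep(t,x,y)\,m(\dd x)\le1$, and the functions $\int_Ep(t,\cdot,y)^2m(\dd y)$ and $\int_Ep(t,y,\cdot)^2m(\dd y)$ are continuous and $m$-integrable.
\end{assumption}

This assumption serves only to define the principal eigenfunctions, by Jentzsch's theorem \cite[Theorem V.6.6]{Sch}, as in \cite[Section 1.1]{RSZ}. They are continuous, strictly positive functions in $L^2(E,m)$ with
$$
P_t\widetilde\phi_0=e^{\widetilde\lambda_0t}\widetilde\phi_0,\quad
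\widehat P_t\widetilde\psi_0=e^{\widetilde\lambda_0t}\widetilde\psi_0,\quad
T_t\phi_0=e^{\lambda_0t}\phi_0,\quad
\widehat T_t\psi_0=e^{\lambda_0t}\psi_0,
$$
and $\la\widetilde\phi_0,\widetilde\psi_0\ra_m=\la\phi_0,\psi_0\ra_m=1$. A hat denotes the dual with respect to $m$.

\begin{assumption}\label{A2}
$\widetilde\phi_0$ is bounded, and for each $t>0$ there is a constant $c_t$ with $p(t,x,y)\le c_t\widetilde\phi_0(x)\widetilde\psi_0(y)$ on $E\times E$.
\end{assumption}

\begin{assumption}\label{A3}
$\lambda_0>0$.
\end{assumption}

\begin{assumption}\label{A4}
$\inf_{x\in E}\P_{\delta_x}(X_{t_0}=0)>0$ for some $t_0>0$.
\end{assumption}

Let $\mathcal E=\{X_t=0\mbox{ for some }t>0\}$ and $v(x)=-\log\P_{\delta_x}(\mathcal E)$. Under Assumption \ref{A4} the function $v$ is bounded, and the branching property gives $\P_\mu(\mathcal E)=e^{-\la v,\mu\ra}$.

\subsection{Main results}

From now on $Z_t:=\la\phi_0,X_t\ra$. Our aim is to prove the following result, which is \cite[Theorem 1.1]{RSZ}.

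\begin{theorem}\label{main}
Let Assumptions \ref{A1}--\ref{A4} hold. One can find a positive function $\gamma_t$ on $[0,\infty)$ with
$$
\lim_{t\to\infty}\gamma_t/\gamma_{t+s}=e^{\lambda_0s},\qquad s\ge0,
$$
and a random variable $W$ with the following properties. For every nonzero $\mu\in\mathcal M_F(E)$, $\gamma_tZ_t\to W$ $\P_\mu$-almost surely as $t\to\infty$, $W$ is non-degenerate under $\P_\mu$, and
$$
\P_\mu(W=0)=e^{-\la v,\mu\ra}\in(0,1),\qquad \P_\mu(W<\infty)=1.
$$
\end{theorem}

As a by-product we recover \cite[Theorem 1.2]{RSZ}, which contains the $L\log L$ criterion obtained for superdiffusions in \cite{LRS}. Let $M_\infty$ be the limit of the non-negative martingale $M_t=e^{-\lambda_0t}Z_t$, and put
$$
l(x)=\int_0^\infty y\phi_0(x)\log^+(y\phi_0(x))\,n(x,\dd y).
$$

\begin{theorem}\label{llogl}
In Theorem \ref{main}, $l_0:=\lim_{t\to\infty}e^{\lambda_0t}\gamma_t$ exists in $(0,\infty]$. For every nonzero $\mu\in\mathcal M_F(E)$,
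$$
M_\infty=W/l_0\quad\P_\mu\mbox{-a.s.},\qquad \P_\mu W=l_0\la\phi_0,\mu\ra .
$$
Moreover, $l_0<\infty$ if and only if $\la l,\psi_0\ra_m<\infty$.
\end{theorem}

The proof of Theorem \ref{main} in \cite{RSZ} first shows that $v>0$ and finds the limit of $\la v,X_t\ra$. It then proves that $V_t$ is compact, constructs backward iterates by connectedness and a diagonal argument, determines their decay and their shape, and classifies the fixed points of $V_t$ below $v$.

We replace these steps by one observation. Choose $\gamma_t$ so that $V_t(\gamma_t\phi_0)(x_0)$ is constant in $t$, for a fixed point $x_0\in E$. By monotonicity, the function $V_s(\gamma_{t+s}\phi_0)/(\gamma_t\phi_0)$ then has infimum at most $1$ and supremum at least $1$. It is therefore close to $1$ as soon as its oscillation is small. Oscillations are contracted by the normalized mean semigroup, so the errors made in linearizing $V_t$ do not accumulate, even when they are not summable.

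Several ingredients are borrowed. The definition of $\gamma_t$ is Seneta's, and the use of $e^{-\gamma_tZ_t}$ is Heyde's. Lemma \ref{linear} combines an argument of Davies and Simon \cite{DS} (see \cite{KS} for the non-symmetric case) with Doeblin's contraction. Lemma \ref{small} is a weaker relative of \cite[Lemma 2.2]{RSZ}. Results saying that small solutions of \eqref{mild} are nearly proportional to $\phi_0$ appear in \cite[Lemma 4.6]{RSZ} for backward iterates and in \cite[Proposition 2.2]{LRSS} for subcritical processes. Approximate martingales were studied by Blake \cite{Blake}. Martingales obtained as limits are used in norming problems by Cohn \cite{Cohn} and, for one type in a varying environment, by Iyer \cite{Iyer}. None of these results is assumed below: the proofs start from Section 1.1.

Section 2 proves two estimates, Section 3 studies $\gamma_t$, and Section 4 derives the theorems. Assumptions \ref{A1}--\ref{A3} are in force throughout. Assumption \ref{A4} enters only in the last step of the proof of Theorem \ref{main}.

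\section{Some estimates}

We measure functions in units of $\phi_0$ by setting
$$
Q_tg=e^{-\lambda_0t}\,T_t(g\phi_0)/\phi_0,\qquad U_tg=V_t(g\phi_0)/\phi_0 .
$$
Thus $Q_t$ is a Markov semigroup, and $U_t$ is an order-preserving semigroup with $0\le U_tg\le e^{\lambda_0t}Q_tg$ for bounded $g\ge0$. Numbers are identified with constant functions. Put $\osc g=\sup g-\inf g$ and $\nu(\dd x)=\widetilde\psi_0(x)m(\dd x)$.

\begin{lemma}\label{linear}
The measure $\nu$ is finite and $\phi_0$ is bounded. There are constants $C_t<\infty$ and $\kappa\in(0,1)$ such that
\begin{align}
T_tf&\le C_t\la f,\nu\ra\phi_0,&& t>0,\ f\ge0,\label{upper}\\
\osc Q_3g&\le(1-\kappa)\osc g,&& g\mbox{ bounded}.\label{doeblin}
\end{align}
\end{lemma}

\noindent\textbf{Proof:}
Let $a=e^{\widetilde\lambda_0}/2$ and take a compact set $K$ with $c_1\int_{K^c}\widetilde\phi_0\widetilde\psi_0\,\dd m\le a$. Assumption \ref{A2} bounds the contribution of $K^c$ to the two eigenvalue equations, and leaves
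$$
P_1(\mathbf 1_K\widetilde\phi_0)\ge a\widetilde\phi_0,\qquad
\widehat P_1(\mathbf 1_K\widetilde\psi_0)\ge a\widetilde\psi_0 .
$$
By continuity, $p(1,x,y)\ge b\,\widetilde\phi_0(x)\widetilde\psi_0(y)$ on $K\times K$ for some $b>0$. Using this for the middle factor of $P_3=P_1P_1P_1$, we get for $f\ge0$
$$
P_3f\ge b\,P_1(\mathbf 1_K\widetilde\phi_0)\,\la P_1f,\mathbf 1_K\widetilde\psi_0\ra_m
\ge a^2b\,\la f,\nu\ra\widetilde\phi_0 .
$$
In the other direction, $P_tf\le c_t\la f,\nu\ra\widetilde\phi_0$. Since $\alpha$ is bounded, both inequalities hold for $T$ in place of $P$, with other constants.

The choice $f=1$ shows that $\nu$ is finite. The choice $f=\phi_0$, for which $0<\la f,\nu\ra<\infty$, shows that $\phi_0/\widetilde\phi_0$ lies between two positive constants. Hence $\phi_0$ is bounded, \eqref{upper} holds, and $Q_3g\ge\kappa\la g,\pi\ra$ for all $g\ge0$, where $\kappa\in(0,1)$ and $\pi$ is the probability measure proportional to $\phi_0\nu$. Applying the last inequality to $g-\inf g$ and to $\sup g-g$ gives \eqref{doeblin}.
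\hfill$\Box$

\begin{lemma}\label{small}
For every $S>0$,
$$
\lim_{\theta\downarrow0}\ \sup_{0\le t\le S}\ \sup_{0\le g\le2}
\Big\|\frac{U_t(\theta g)}{\theta e^{\lambda_0t}}-Q_tg\Big\|_\infty=0 .
$$
\end{lemma}

\noindent\textbf{Proof:}
Let $k(x,z)=\beta(x)z+\int_0^\infty(y\wedge zy^2)\,n(x,\dd y)$. This function is non-decreasing in $z$, bounded in $x$ for each $z$, and tends to $0$ for each $x$ as $z\downarrow0$. Since $\frac13(w\wedge w^2)\le e^{-w}-1+w\le w\wedge w^2$ for $w\ge0$,
\begin{equation}\label{rk}
\tfrac13\,z\,k(x,z)\le r(x,z)\le z\,k(x,z).
\end{equation}
Let $\theta\le1$, $0\le g\le2$, $s\le t\le S$ and $A=2e^{\lambda_0S}\|\phi_0\|_\infty$. Then
$V_{t-s}(\theta g\phi_0)\le2\theta e^{\lambda_0(t-s)}\phi_0\le A\theta$, so \eqref{mild} and \eqref{rk} give
$$
0\le Q_tg-\frac{U_t(\theta g)}{\theta e^{\lambda_0t}}
\le2\int_0^S\|Q_sk(\cdot,A\theta)\|_\infty\,\dd s .
$$
The integrand is at most $\|k(\cdot,A)\|_\infty$. For each $s>0$ it is also at most $C_s\la\phi_0k(\cdot,A\theta),\nu\ra$ by \eqref{upper}, and this tends to $0$ with $\theta$. The lemma follows by dominated convergence.
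\hfill$\Box$

\section{The norming function}

Fix $x_0\in E$. By Lemma \ref{small} with $g=1$, we can also fix $\theta_0>0$ such that $U_t\theta\ge e^{\lambda_0t/2}\theta$ whenever $1\le t\le2$ and $0<\theta\le\theta_0$.

\begin{lemma}\label{gamma}
For each $t\ge1$ there is a unique number $\gamma_t>0$ with
\begin{equation}\label{def}
(U_t\gamma_t)(x_0)=\theta_0 .
\end{equation}
It is right-continuous in $t$, and
\begin{equation}\label{bounds}
\theta_0e^{-\lambda_0t}\le\gamma_t\le\theta_0e^{-\lambda_0t/2}.
\end{equation}
\end{lemma}

\noindent\textbf{Proof:}
By monotonicity, $U_t\theta\ge(e^{\lambda_0t/2}\theta)\wedge\theta_0$ for all $\theta>0$ and $t\in[1,2]$. The semigroup property extends this to all $t\ge1$. We also have $U_t\theta\le e^{\lambda_0t}\theta$. The function
$$
F_t(\theta):=(U_t\theta)(x_0)=-\phi_0(x_0)^{-1}\log\P_{\delta_{x_0}}e^{-\theta Z_t}
$$
is continuous and strictly increasing in $\theta$, because $Z_t\ge0$ has positive mean. This gives existence, uniqueness and \eqref{bounds}.

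As $\phi_0$ is bounded and continuous, $Z_t$ is right-continuous in $t$, and hence so is $F_t(\theta)$. If $\theta<\gamma_t<\theta'$, then $F_{t'}(\theta)<\theta_0<F_{t'}(\theta')$ for all $t'\ge t$ close to $t$. For such $t'$ we have $\theta<\gamma_{t'}<\theta'$.
\hfill$\Box$

\medskip
Set $\gamma_t=\gamma_1$ for $t<1$. For $t\ge1$ and $s\ge0$, define a bounded non-negative function on $E$ by
$$
u_{t,s}:=\gamma_t^{-1}\,U_s\gamma_{t+s}.
$$
In terms of the process,
\begin{equation}\label{laplace}
\P_\mu e^{-\gamma_{t+s}Z_s}=\exp\{-\gamma_t\la\phi_0u_{t,s},\mu\ra\},\qquad\mu\in\mathcal M_F(E).
\end{equation}
When $E$ is a single point, $u_{t,s}=1$ and \eqref{laplace} is Heyde's martingale property. The next proposition is its substitute for general $E$.

\begin{proposition}\label{key}
As $t\to\infty$, we have $\gamma_t/\gamma_{t+s}\to e^{\lambda_0s}$ for each $s\ge0$, and
$$
\epsilon_t:=\sup_{s\ge0}\|u_{t,s}-1\|_\infty\longrightarrow0 .
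$$
\end{proposition}

\noindent\textbf{Proof:}
By \eqref{def} at times $t+s$ and $t$, we have $U_t(\gamma_tu_{t,s})(x_0)=\theta_0=F_t(\gamma_t)$. Since $U_t$ preserves order,
$F_t(\gamma_t\inf u_{t,s})\le F_t(\gamma_t)\le F_t(\gamma_t\sup u_{t,s})$. As $F_t$ is strictly increasing,
\begin{equation}\label{cross}
\inf u_{t,s}\le1\le\sup u_{t,s},\qquad\mbox{and so}\qquad\|u_{t,s}-1\|_\infty\le\osc u_{t,s}.
\end{equation}
Since $\gamma_t\to0$, Lemma \ref{small} with $g=1$ gives
$$
u_{t,s}(x)=\frac{e^{\lambda_0s}\gamma_{t+s}}{\gamma_t}\,(1+o(1)),\qquad t\to\infty,
$$
uniformly in $x\in E$ and locally uniformly in $s\ge0$. By \eqref{cross}, this forces $e^{\lambda_0s}\gamma_{t+s}/\gamma_t\to1$ locally uniformly in $s$, which proves the first assertion. Combined with Lemma \ref{small}, it also gives
$$
\Delta_t:=\sup_{0\le s\le3}\ \sup_{0\le g\le2}\big\|\gamma_t^{-1}U_s(\gamma_{t+s}g)-Q_sg\big\|_\infty\longrightarrow0 .
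$$

Given $\epsilon\in(0,1)$, choose $t_\epsilon\ge1$ with $2\Delta_t\le\kappa\epsilon$ for all $t\ge t_\epsilon$. By \eqref{cross}, it suffices to prove for every $s\ge0$ that
\begin{equation}\label{induct}
\osc u_{t,s}\le\epsilon\quad\mbox{for all }t\ge t_\epsilon .
\end{equation}
For $s\le3$ this follows by taking $g=1$ in the definition of $\Delta_t$. Suppose that \eqref{induct} holds for some $s$, and let $t\ge t_\epsilon$. Then $g:=u_{t+3,s}$ has oscillation at most $\epsilon$, so $0\le g\le2$ by \eqref{cross}. The semigroup property gives $u_{t,s+3}=\gamma_t^{-1}U_3(\gamma_{t+3}g)$. Hence, by \eqref{doeblin},
$$
\osc u_{t,s+3}\le\osc Q_3g+2\Delta_t\le(1-\kappa)\epsilon+\kappa\epsilon=\epsilon .
$$
Thus \eqref{induct} holds for $s+3$, and by induction for all $s\ge0$.
\hfill$\Box$

\section{Seneta-Heyde norming}

Let $W:=\limsup_{j\to\infty}\gamma_jZ_j\in[0,\infty]$, where $j$ runs through the integers. Fix $t_1\ge1$ such that $\epsilon_t\le1/2$ for all $t\ge t_1$.

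\medskip
\noindent\textbf{Proof of Theorem \ref{main}:}
The limit of $\gamma_t/\gamma_{t+s}$ was found in Proposition \ref{key}. Let $\mu\in\mathcal M_F(E)$.

\smallskip
\emph{Step 1: convergence.}
Put $Y_t=e^{-\gamma_tZ_t}$ and let $t\ge t_1$. By \eqref{laplace} and the Markov property, $\P_\mu(Y_{t+s}|\mathcal G_t)$ lies between $Y_t^{1+\epsilon_t}$ and $Y_t^{1-\epsilon_t}$. For $0<y\le1$ the map $a\mapsto y^a$ is $1$-Lipschitz on $[1/2,\infty)$, since $|y^a\log y|\le1/(ea)$. Therefore
$$
|\P_\mu(Y_{t+s}|\mathcal G_t)-Y_t|\le\epsilon_t,\qquad t\ge t_1,\ s\ge0 .
$$
By the tower property, $|\P_\mu(Y_{j'}|\mathcal G_t)-\P_\mu(Y_j|\mathcal G_t)|\le\epsilon_j$ for $j'\ge j\ge t$. So $N_t:=\lim_j\P_\mu(Y_j|\mathcal G_t)$ exists in $L^\infty(\P_\mu)$. It is a bounded martingale with $|N_t-Y_t|\le\epsilon_t$ a.s. Consequently $Y_t$ converges a.s.\ as $t\to\infty$ along the rationals, and then along the reals by right-continuity. In other words, $\gamma_tZ_t\to W$ $\P_\mu$-a.s.

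\smallskip
\emph{Step 2: the limit is finite and not identically zero.}
For fixed $t\ge t_1$ we have $\gamma_{t+s}Z_s\to e^{-\lambda_0t}W$ a.s.\ as $s\to\infty$. Passing to the limit in \eqref{laplace} gives
\begin{equation}\label{LW}
e^{-(1+\epsilon_t)\gamma_t\la\phi_0,\mu\ra}\le\P_\mu\exp\{-e^{-\lambda_0t}W\}\le e^{-(1-\epsilon_t)\gamma_t\la\phi_0,\mu\ra}.
\end{equation}
Letting $t\to\infty$ in the first inequality yields $\P_\mu(W<\infty)=1$. The second, at $t=t_1$, yields
\begin{equation}\label{zero}
\P_\mu(W=0)\le e^{-c\la\phi_0,\mu\ra},\qquad c:=\gamma_{t_1}/2 .
\end{equation}

\emph{Step 3: the limit vanishes only on extinction.}
Shifting the path by an integer time $j$ multiplies $W$ by $e^{\lambda_0j}$. So the Markov property and \eqref{zero} give
$$
\P_\mu(W=0|\mathcal G_j)=\P_{X_j}(W=0)\le e^{-cZ_j}.
$$
By L\'evy's $0$-$1$ law, the left side tends to $1$ a.s.\ on $\{W=0\}$, and so $Z_j\to0$ there. Conversely, $Z_j\to0$ implies $W=0$. Thus
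\begin{equation}\label{weak}
\{W=0\}=\{Z_j\to0\}\qquad\P_\mu\mbox{-a.s.}
\end{equation}
Now we use Assumption \ref{A4}. The function $v$ is bounded and $\P_\mu(\mathcal E|\mathcal G_j)=e^{-\la v,X_j\ra}$. Taking expectations with $j=1$ and $\mu=\delta_x$ shows that $v=V_1v$. Hence $v\le T_1v\le C\phi_0$ for a constant $C$, by \eqref{upper}, and so $\P_\mu(\mathcal E|\mathcal G_j)\ge e^{-CZ_j}$. By L\'evy's law again, $\mathcal E$ occurs a.s.\ on $\{Z_j\to0\}$. Since $\mathcal E\subset\{Z_j\to0\}$, we conclude that
$$
\P_\mu(W=0)=\P_\mu(\mathcal E)=e^{-\la v,\mu\ra}>0 .
$$
For $\mu\ne0$ this probability is less than $1$ by \eqref{zero}, so $W$ is non-degenerate.
\hfill$\Box$

\bigskip
\noindent\textbf{Proof of Theorem \ref{llogl}:}
Let $\mu\ne0$. We have $(e^{\lambda_0t}\gamma_t)M_t\to W$ and $M_t\to M_\infty<\infty$ a.s., and $0<W<\infty$ with positive probability. Hence $l_0$ exists in $(0,\infty]$ and $M_\infty=W/l_0$. By monotone convergence and \eqref{LW},
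$$
\P_\mu W=\lim_{t\to\infty}e^{\lambda_0t}\big(1-\P_\mu\exp\{-e^{-\lambda_0t}W\}\big)=l_0\la\phi_0,\mu\ra .
$$

For the last assertion fix $\tau>t_1$. For $t\in[t_1,\tau]$ put
$$
f_t=V_{\tau-t}(\gamma_\tau\phi_0)=\gamma_t\phi_0u_{t,\tau-t},\qquad h(t)=e^{\lambda_0t}\la f_t,\psi_0\ra_m ,
$$
so that $\frac12\gamma_t\phi_0\le f_t\le2\gamma_t\phi_0$. Integrating \eqref{mild} against $\psi_0\,\dd m$ gives
$h(\tau)-h(t)=\int_t^\tau e^{\lambda_0s}\la r(\cdot,f_s),\psi_0\ra_m\dd s$.
Let $G(z)=\la\phi_0k(\cdot,z\phi_0),\psi_0\ra_m$, a finite non-decreasing function. By \eqref{rk} and the inequality $k(x,2z)\le2k(x,z)$,
$$
\log\frac{h(\tau)}{h(t_1)}=\int_{t_1}^\tau\frac{\la r(\cdot,f_t),\psi_0\ra_m}{\la f_t,\psi_0\ra_m}\,\dd t\asymp\int_{t_1}^\tau G(\gamma_t)\,\dd t ,
$$
where $\asymp$ denotes two-sided bounds with absolute constants. Here $h(\tau)=e^{\lambda_0\tau}\gamma_\tau$, while $h(t_1)$ is within a factor $2$ of $e^{\lambda_0t_1}\gamma_{t_1}$ for every $\tau$. So $l_0<\infty$ if and only if $\int_{t_1}^\infty G(\gamma_t)\,\dd t<\infty$. By \eqref{bounds}, this holds if and only if $\int_0^1G(z)z^{-1}\dd z<\infty$. Finally, the identity
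$$
\int_0^1(w\wedge zw^2)\,\frac{\dd z}{z}=(w\wedge w^2)+w\log^+w,
$$
applied with $w=y\phi_0(x)$, shows that $\int_0^1G(z)z^{-1}\dd z=G(1)+\la l,\psi_0\ra_m$. (This is the classical integral test for an $L\log L$ moment; compare \cite[Section I.10]{AN}.)
\hfill$\Box$

\section{Concluding remarks}

The construction in \cite{RSZ} takes place between the fixed points $0$ and $v$ of $V_t$, and relies on Assumption \ref{A4} from the start. Here everything up to \eqref{weak} holds without it. Thus, under Assumptions \ref{A1}--\ref{A3} alone, $\gamma_tZ_t$ has a finite almost sure limit. This limit is positive with positive probability when $\mu\neq0$, and it vanishes exactly when $Z_j\to0$.

Any two functions that normalize $Z_t$ as in Theorem \ref{main} have a ratio converging to a positive finite constant, as one sees on the survival event. The choice of $x_0$ and $\theta_0$ therefore affects $W$ only through a constant factor, and our $W$ is a constant multiple of the one in \cite{RSZ}. The limit theorems for general test functions in \cite[Section 6]{RSZ} need further assumptions and have not been reproved here. By this remark they hold with our $\gamma_t$ and $W$.

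The contraction \eqref{doeblin} is uniform over $E$, and the induction in Proposition \ref{key} depends on this. Like the original proof, ours does not cover processes such as supercritical super-Brownian motion in $\mathbb R^d$.

\begin{thebibliography}{99}

\bibitem{AN} K. B. Athreya and P. E. Ney: \emph{Branching Processes}. Springer, 1972.

\bibitem{Blake} L. H. Blake: A generalization of martingales and two consequent convergence theorems. \emph{Pacific J. Math.} \textbf{35} (1970), 279--283.

\bibitem{Cohn} H. Cohn: A martingale approach to supercritical (CMJ) branching processes. \emph{Ann. Probab.} \textbf{13} (1985), 1179--1191.

\bibitem{DS} E. B. Davies and B. Simon: Ultracontractivity and the heat kernel for Schr\"odinger operators and Dirichlet Laplacians. \emph{J. Funct. Anal.} \textbf{59} (1984), 335--395.

\bibitem{Grey} D. R. Grey: Asymptotic behaviour of continuous time, continuous state-space branching processes. \emph{J. Appl. Probab.} \textbf{11} (1974), 669--677.

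\bibitem{Hering} H. Hering: The non-degenerate limit for supercritical branching diffusions. \emph{Duke Math. J.} \textbf{45} (1978), 561--600.

\bibitem{Heyde} C. C. Heyde: Extension of a result of Seneta for the super-critical Galton-Watson process. \emph{Ann. Math. Statist.} \textbf{41} (1970), 739--742.

\bibitem{Hoppe} F. M. Hoppe: Supercritical multitype branching processes. \emph{Ann. Probab.} \textbf{4} (1976), 393--401.

\bibitem{Iyer} T. Iyer: Growth scales and uniform integrability of branching processes in varying environments. arXiv:2607.05332, 2026.

\bibitem{KS} P. Kim and R. Song: Intrinsic ultracontractivity of non-symmetric diffusion semigroups in bounded domains. \emph{Tohoku Math. J.} \textbf{60} (2008), 527--547.

\bibitem{Li} Z. Li: \emph{Measure-Valued Branching Markov Processes}. Springer, 2011.

\bibitem{LRS} R.-L. Liu, Y.-X. Ren and R. Song: $L\log L$ criterion for a class of superdiffusions. \emph{J. Appl. Probab.} \textbf{46} (2009), 479--496.

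\bibitem{LRSS} R. Liu, Y.-X. Ren, R. Song and Z. Sun: Quasi-stationary distributions for subcritical superprocesses. arXiv:2001.06697, 2020.

\bibitem{RSZ} Y.-X. Ren, R. Song and R. Zhang: Supercritical superprocesses: proper normalization and non-degenerate strong limit. arXiv:1708.04422, 2017.

\bibitem{Sch} H. H. Schaefer: \emph{Banach Lattices and Positive Operators}. Springer, 1974.

\bibitem{Seneta} E. Seneta: On recent theorems concerning the supercritical Galton-Watson process. \emph{Ann. Math. Statist.} \textbf{39} (1968), 2098--2102.

\end{thebibliography}

\end{document}
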